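\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Identification of an admittivity from one voltage]
{Identification of a general admittivity from one boundary voltage
in multifrequency electrical impedance tomography}
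\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in electrical impedance tomography a sweep in frequency can
take the place of infinitely many boundary inputs. One explicit voltage
pattern, which depends on neither the frequency nor the medium, is applied
to a body with admittivity $a(x)+k(\omega)b(x)$. Suppose that $a$ and $b$
are smooth, and that they and the boundary are real-analytic near one
boundary point at which $b/(a+b)$ satisfies a generic gradient condition.
Then the measured currents determine a local Dirichlet-to-Neumann map at
every frequency. It follows that both functions $a$ and $b$ are determined
throughout the body, for instance in all planar domains and in strictly
convex domains of any dimension. The proof uses the continuous spectrum of
the variational Poincar\'e operator, which turns the singularities of the
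input in space into singularities of the data in frequency.
\end{abstract}

\maketitle

\section{The model and the main results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with
smooth boundary and outward unit normal $\nu$. When a voltage $g$ is applied
at the frequency $\omega$, the potential $u\in H^1(\Omega)$ solves
\begin{equation}\label{forward}
\nabla\cdot(\gamma(x,\omega)\nabla u)=0\ \text{ in }\Omega,
\qquad u=g\ \text{ on }\p\Omega .
\end{equation}
We consider admittivities of the form
\begin{equation}\label{model}
\gamma(x,\omega)=a(x)+k(\omega)\,b(x).
\end{equation}
Here $a,b\in L^\infty(\Omega)$ are nonnegative, $a+b$ has a positive lower
bound, and $k(\omega)\in\C\setminus(-\infty,0]$ is known. For
$k(\omega)=i\omega$, the functions $a$ and $b$ are the conductivity and the
permittivity. We write $\Lambda(k)g=(a+kb)\p_\nu u$ for the boundary
current. The set $\mathcal K$ of values of $k$ used in the experiment is
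assumed to have an accumulation point in $\C\setminus(-\infty,0]$, so an
arbitrarily narrow band of frequencies will do.

The inverse problem is to find $a$ and $b$ from $\Lambda(k)f$,
$k\in\mathcal K$, for a single $f$. It is essential that $f$ does not depend
on $\omega$. Otherwise one could apply the elements of a basis on disjoint
frequency intervals and continue analytically, as is done in time for
parabolic equations in \cite{CY}.

Ammari and Triki \cite{AT} discovered that one input can be enough. They
took $a=k_0(1-\chi_D)$ and $b=\chi_D$, with $k_0$ a known constant, and
identified a star-shaped inclusion $D$ from one current; see \cite{CCL} for
further work on inclusions and \cite{AAJSZ} for a linearized multifrequency
model. At a fixed frequency, one measurement was classically known to
determine inclusions of special shapes \cite{FI,BFS}. Very recently it was
shown to determine piecewise polynomial conductivities \cite{Ha1} and
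conductivities in finite-dimensional classes \cite{ASS}. In these uniqueness
results the unknown is an interface or is described by finitely many
parameters. To our knowledge, all uniqueness theorems for general smooth
coefficients, such as \cite{SU1,KSU,IUY}, use infinitely many inputs. We
prove that one input suffices when the frequency varies.

\subsection{Main results}
Let $\Sigma\subset\p\Omega$ be a nonempty open set. Fix an integer $m\ge1$
and a smooth function $\varphi\ge0$, compactly supported in the unit ball of
$\R^d$, with $\varphi(0)=1$. Let $(x_n)_{n\ge1}$ be a sequence in $\Sigma$
in which every point of a countable dense set $\mathcal D\subset\Sigma$
occurs infinitely often. Choose $\eps_n>0$ with $\eps_1\le1/2$,
$\eps_n\le\eps_{n-1}^{\,n}$ and $B(x_n,\eps_n)\cap\p\Omega\subset\Sigma$.
Our input is
\begin{equation}\label{input}
f=\sum_{n\ge1}f_n,\qquad
f_n(x)=\eps_n^{m+1}\varphi\Big(\frac{x-x_n}{\eps_n}\Big),\quad x\in\p\Omega .
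\end{equation}
It is of class $C^m$ and vanishes outside $\Sigma$.

We compare two media $(a_j,b_j)$, $j=1,2$, and put $q_j=b_j/(a_j+b_j)$. The
hypotheses are as follows.
\begin{itemize}
\item[(H1)] Near some point $x_0\in\Sigma$, the boundary is real-analytic
and $a_j,b_j$ are real-analytic up to the boundary.
\item[(H2)] At $x_0$, the tangential gradient of $q_1$ is not zero, and the
number $\p_\nu q_1/|\nabla q_1|$ is not a zero of any Legendre polynomial
$P_l$.
\item[(H3)] The functions $a_j,b_j$ are smooth in
$\overline\Omega\setminus K$, where $K\subset\Omega$ is compact and possibly
empty. For some $\delta_0>0$, either $q_1,q_2\ge q_1(x_0)+\delta_0$ a.e.\ in
a neighborhood of $K$, or $q_1,q_2\le q_1(x_0)-\delta_0$ a.e.\ in such a
neighborhood.
\end{itemize}
Every pair of smooth media satisfies (H3) with $K=\emptyset$. A nonempty $K$
allows for inclusions of arbitrary shape and content. Hypothesis (H2)
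excludes only countably many angles between $\nabla q_1$ and $\nu$. If this
angle is not constant on the boundary near $x_0$, then (H2) holds at some
nearby point.

\begin{theorem}\label{main1}
Assume {\rm(H1)--(H3)}, and suppose that
\begin{equation}\label{data}
\Lambda_1(k)f=\Lambda_2(k)f\quad\text{on }\Sigma,\qquad k\in\mathcal K .
\end{equation}
Then $x_0$ has a neighborhood $\Sigma_0$ in $\Sigma$ such that
\[
\Lambda_1(k)g=\Lambda_2(k)g\quad\text{on }\Sigma_0
\]
for every $g\in C_c^\infty(\Sigma)$ and every
$k\in\C\setminus(-\infty,0]$.
\end{theorem}

\begin{theorem}\label{main2}
Under the assumptions of Theorem \ref{main1}, we have $a_1=a_2$ and
$b_1=b_2$ in $\Omega$ in each of the following cases:
\begin{itemize}
\item[(i)] $d=2$ and $K=\emptyset$;
\item[(ii)] $d\ge3$, $K=\emptyset$, $\Sigma=\p\Omega$ and $\Omega$ is
strictly convex;
\item[(iii)] $\Sigma=\p\Omega$ is connected, the analyticity in {\rm(H1)}
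holds near every boundary point, and either $K=\emptyset$ or $d=2$.
\end{itemize}
\end{theorem}

No part of the medium is assumed to be known. In (i) and (ii), the unknowns
are two arbitrary smooth functions of $d$ variables outside an arbitrarily
small neighborhood of $x_0$. The geometric restrictions in (ii) and (iii)
come only from the published theorems on Calder\'on's problem that we quote,
and two recent preprints remove them (Remark \ref{preprints}).

The results are not quantitative, and the input is a voltage of finite
smoothness rather than a current. Hypothesis (H2) also fails for a
homogeneous background, so the theorems do not contain those of \cite{AT}.
Some variation of $q_1$ is needed to gain anything from the frequency: if
$q_1$ is constant in $\Omega$, all frequencies give the same potential.

The mechanism is the following. At a negative value of $k$, the admittivity
vanishes on a level set of $b/(a+b)$. The difference of two potentials has
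an asymptotic expansion at the edge where this level set meets $\p\Omega$.
As $k$ varies, the edge sweeps over the singularities of $f$, and
\eqref{data} forces the terms of the expansion to vanish one after another.
A unique continuation theorem at the edge then shows that the difference is
zero near $x_0$.

In Section 2 we estimate the resolvent of the variational Poincar\'e
operator up to its continuous spectrum. In Section 3 we study the boundary
data near the edge and prove the unique continuation theorem
(Proposition \ref{ucp}). In Section 4 we show that $f$ detects every term of
the expansion (Proposition \ref{flat}) and deduce the main results.

\section{The variational Poincar\'e operator of a graded medium}

Put $\sigma=a+b$, $q=b/\sigma$ and $t=1/(1-k)$, so that
$\gamma=(k-1)\sigma(q-t)$. For $t\in\C\setminus[0,1]$, let $u(\cdot,t)$ solve
\begin{equation}\label{eqt}
\nabla\cdot(\sigma(q-t)\nabla u)=0\ \text{ in }\Omega,\qquad
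u=g\ \text{ on }\p\Omega,
\end{equation}
and let $\cN(t)g=\sigma(q-t)\p_\nu u$. The operator $\cN(t)$ is holomorphic
in $t$ and symmetric for the bilinear pairing $\langle\cdot,\cdot\rangle$ on
$\p\Omega$.

Let $\cH=H_0^1(\Omega)$, with the scalar product
$(u,v)=\int\sigma\nabla u\cdot\nabla\bar v$. For a bounded matrix field $B$
and a bounded vector field $\beta$, define the operator $T_B$ and the vector
$F_\beta\in\cH$ by
\[
(T_Bu,v)=\int_\Omega B\nabla u\cdot\nabla\bar v,\qquad
(F_\beta,v)=\int_\Omega\beta\cdot\nabla\bar v .
\]
The self-adjoint operator $T=T_{\sigma q}$ satisfies $0\le T\le1$. It is the
analogue for \eqref{model} of the variational Poincar\'e operator of
\cite{KPS,AT}.

We call $t_0\in\R$ a \emph{regular level} if there is a real function
$\tilde q\in C^\infty(\overline\Omega)$ with the following properties.
\begin{itemize}
\item[(R1)] $t_0$ is a regular value of $\tilde q$ and of
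$\tilde q|_{\p\Omega}$.
\item[(R2)] On the closure of a neighborhood $O\subset\overline\Omega$ of
$\{\tilde q=t_0\}$, we have $q=\tilde q$ and $\sigma$ is smooth. Moreover
$(q-t_0)/(\tilde q-t_0)\ge c>0$ a.e.\ in $\Omega$.
\item[(R3)] $t_0$ is not an eigenvalue of $T$.
\end{itemize}
In this section $t_0$ is a regular level, $t$ lies in a small complex
neighborhood of $t_0$, and constants do not depend on $t$. Let $\cC$ be the
space of bounded scalar, vector or matrix fields that are smooth on
$\overline O$, with the norms
$\|\cdot\|_{L^\infty(\Omega)}+\|\cdot\|_{C^n(\overline O)}$. We set
\[
\zeta=\tilde q-t,\qquad\sigma_t=\sigma(q-t)/\zeta .
\]
Then $\sigma_t$ is bounded in $\cC$, $\Re\sigma_t\ge c>0$, and
$T-t=T_{\zeta\sigma_t}$.

\subsection{The resolvent near the spectrum}
We use Mourre's commutator method \cite{Mo1,Mo2} in the form of an energy
estimate, as in \cite{Ge}. For its application to other operators of order
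zero, see \cite{CS}.

By (R1) and a partition of unity, there is a smooth real vector field $X$,
supported in $O$ and tangent to $\p\Omega$, with $X\tilde q=1$ near
$\{\tilde q=t_0\}$. Let $\Phi_\lambda$ be its flow, and let $\cX$ be the
generator of the group $\cU_\lambda u=u\circ\Phi_\lambda$ on $\cH$. We call
a bounded operator $S$ \emph{smooth} if
$\lambda\mapsto\cU_\lambda S\cU_{-\lambda}$ is $C^\infty$ in norm. Smooth
operators preserve $D(\cX)$. They form an algebra which is stable under
$[\cX,\cdot]$ and contains the inverses of its invertible elements.

\begin{lemma}\label{conj}
There is a self-adjoint operator $A$, which differs from $i\cX$ by a smooth
operator, with the following properties.
\begin{itemize}
\item[(a)] $\|u\|_{L^2}\le C\|(A+i)^{-1}u\|$ for $u\in\cH$, and
$\beta\mapsto F_\beta$ is continuous from $\cC$ to $D(A)$.
\item[(b)] For $B\in\cC$ we have $T_{\zeta B}=S_B(T-t)+K_B$, where $K_B$ is
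compact and $S_B$ and $K_B(A+i)$ are smooth. These two operators are linear
in $B$, and they and each of their iterated commutators with $A$ are bounded
by a norm of $B$ in $\cC$.
\item[(c)] $(i[T,A]u,u)\ge\frac34\|u\|^2-C\|(T-t_0)u\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let
$B^\lambda=(\det D\Phi_\lambda)D\Phi_\lambda^{-1}(B\circ\Phi_\lambda)
D\Phi_\lambda^{-\mathsf T}$. A change of variables gives
$\cU_{-\lambda}^*T_B\cU_{-\lambda}=T_{B^\lambda}$. For $B=\sigma$ this reads
$\cU_{-\lambda}^*=T_{\sigma^\lambda}\cU_\lambda$. Hence
\begin{equation}\label{transport}
\cU_\lambda T_B\cU_{-\lambda}=T_{\sigma^\lambda}^{-1}T_{B^\lambda},
\end{equation}
and $T_B$ is smooth for $B\in\cC$. The same computation shows that
$\cU_\lambda F_\beta$ is smooth in $\lambda$, and that the compact operator
$R_B$ defined by $(R_Bu,v)=\int uB\nabla\tilde q\cdot\nabla\bar v$ is smooth.

Let $\dot\sigma=\p_\lambda\sigma^\lambda|_{\lambda=0}$ and
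$J=T_{\dot\sigma}=J^*$. Differentiating the formula for $\cU_{-\lambda}^*$
gives $-\cX^*=\cX+J$, with equal domains. Thus $A=i(\cX+J/2)$ is
self-adjoint. Since $\cX v=Xv$, we have $\|(A+i)v\|_{L^2}\le C\|v\|$. This
proves (a). Also $R_B\cX=T_{(B\nabla\tilde q)\otimes X}$ on $D(\cX)$, so
$R_B(A+i)$ extends to a smooth operator.

Regard $\zeta$ as a multiplication operator on $\cH$. The product rule gives
$T_{\zeta B}=T_B\zeta-R_B$. The operator $T_{\sigma_t}$ is invertible by the
Lax--Milgram lemma, so the case $B=\sigma_t$ yields
$\zeta=T_{\sigma_t}^{-1}(T-t+R_{\sigma_t})$. This proves (b), with
$S_B=T_BT_{\sigma_t}^{-1}$ and $K_B=S_BR_{\sigma_t}-R_B$.

Differentiating \eqref{transport} with $B=\sigma q$, we find
\[
i[T,A]=I+T_{\sigma(X\tilde q-1)+(q-t_0)\dot\sigma}
-\tfrac12\big(J(T-t_0)+(T-t_0)J\big).
\]
The coefficient in the second term has the form $(\tilde q-t_0)B$ with
$B\in\cC$, so (b) applies to it. Since $K_B$ is compact and $T-t_0$ is
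injective, $\|K_Bu\|\le\epsilon\|u\|+C_\epsilon\|(T-t_0)u\|$ for every
$\epsilon>0$. This gives (c).
\end{proof}

Let $Y\subset\cH$ be the space with norm
$\|u\|_Y=\|u\|+\|A\mathbf 1_{(-\infty,0)}(A)u\|$. It contains $D(A)$.

\begin{proposition}\label{lap}
A smooth operator $S$ is bounded on $Y$, with a bound in terms of $S$ and
its first three commutators with $A$. For $\Im t>0$,
\[
\|(A+i)^{-1}(T-t)^{-1}F\|_Y\le C\|F\|_Y .
\]
\end{proposition}

\begin{proof}
Let $\Pi_j$ be the spectral projection of $A$ on $[j/8,(j+1)/8)$, and write
$\langle y\rangle=(1+|y|^2)^{1/2}$. On the blocks $\Pi_jS\Pi_l$, commutation
with $A$ is multiplication by $(j-l)/8$, up to a map of norm at most $1/8$.
Hence
\begin{equation}\label{blocks}
\|\Pi_jS\Pi_l\|\le C_n\langle j-l\rangle^{-n},
\end{equation}
where $C_n$ involves $n$ commutators. The first assertion follows from
Schur's test.

Let $A'=\sum(j/8)\Pi_j$. Lemma \ref{conj}(c) holds for $A'$ with $1/2$ in
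place of $3/4$. Put $\mathsf g(y)=\langle y\rangle-y$ and
$\mathsf m=(-\mathsf g')^{1/2}$, so that
$\mathsf g=\langle y\rangle\mathsf m^2$. The function $\mathsf m$ is
comparable to $1$ for $y\le0$ and to $\langle y\rangle^{-1}$ for $y\ge0$,
and $\log\mathsf m$ is Lipschitz. Therefore
\begin{align*}
|\mathsf m(y)-\mathsf m(y')|&\le C|y-y'|\,\mathsf m(y'),\\
|\mathsf g(y)-\mathsf g(y')+(y-y')\mathsf m(y)\mathsf m(y')|
&\le C|y-y'|^2\langle y-y'\rangle\,\mathsf m(y)\mathsf m(y').
\end{align*}
Set $\mathsf G=\mathsf g(\epsilon A')$ and
$\mathsf M=\mathsf m(\epsilon A')$. By \eqref{blocks} and Schur's test,
\[
\|[T,\mathsf M]u\|\le C\epsilon\|\mathsf Mu\|,\qquad
i[\mathsf G,T]=\epsilon\,\mathsf M\big(i[T,A']+O(\epsilon)\big)\mathsf M .
\]
Let $F\in Y$ and $u=(T-t)^{-1}F$. Since $(T-t)^{-1}$ is smooth, $u$ belongs
to $Y=D(\mathsf G)$. We have
$\|(T-t_0)\mathsf Mu\|\le C\|F\|+(C\epsilon+|t-t_0|)\|\mathsf Mu\|$. For a
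small fixed $\epsilon$ and small $|t-t_0|$, it follows that
\[
\tfrac\epsilon4\|\mathsf Mu\|^2-C\|F\|^2\le(i[\mathsf G,T]u,u)
=-2\Im(F,\mathsf Gu)-2(\Im t)(u,\mathsf Gu).
\]
As $\mathsf G\ge0$, the right side is at most
$2\|\mathsf G\mathsf M^{-1}F\|\,\|\mathsf Mu\|$. Finally,
$\|\mathsf G\mathsf M^{-1}F\|$ is comparable to $\|F\|_Y$, and
$\|\mathsf Mu\|$ is comparable to $\|(A+i)^{-1}u\|_Y$.
\end{proof}

\subsection{Regularity of the potential}
Suppose that $x_0\in\p\Omega$, that $\p\Omega$, $\sigma$ and $q$ are
analytic near $x_0$, that $q(x_0)=t_0$, and that the tangential gradient of
$q$ at $x_0$ is not zero. Near $x_0$ we use analytic coordinates
$(q,\rho,y)$ in which $\Omega=\{\rho>0\}$ and $y(x_0)=0$. The variable
$y\in\R^{d-2}$ is absent when $d=2$. We may take $X=\p_q$ near $x_0$.

\begin{proposition}\label{reg}
Let $g\in C^\infty(\p\Omega)$ and $\Im t>0$.
\begin{itemize}
\item[(a)] For every $N$ there are $C$ and $N'$ such that
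$|\p_t^N\langle\cN(t)g,\psi\rangle|\le C\|\psi\|_{C^{N'}}$ for all
$\psi\in C^\infty(\p\Omega)$.
\item[(b)] If $g$ is analytic near $x_0$, then on a neighborhood $V$ of
$x_0$ in $\overline\Omega$,
\[
\big\|\zeta^{\alpha_1}\rho^{\alpha_2}\p_{q,\rho,y}^\alpha(\p_q+\p_t)^lu
\big\|_{L^2(V)}\le C_lC^{|\alpha|}\alpha!
\qquad\text{for all }\alpha,l .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We deform the equation and differentiate with respect to the parameters of
the deformation, a device known as the parameter trick \cite{An}.

If $B$ is close to $\sigma_t$ in $\cC$, then by Lemma \ref{conj}(b) and
Proposition \ref{lap} the operator $E_B=T_{\zeta(B-\sigma_t)}(T-t)^{-1}$ has
small norm on $Y$. For $F\in Y$, the equation $T_{\zeta B}v=F$ thus has the
solution $v=(T-t)^{-1}(I+E_B)^{-1}F$, and
\begin{equation}\label{neumann}
(A+i)^{-1}v=\big[(A+i)^{-1}(T-t)^{-1}\big](I+E_B)^{-1}F .
\end{equation}
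The factor in square brackets is bounded on $Y$. So if $B\in\cC$ and
$F\in Y$ depend smoothly or holomorphically on parameters, then so does
$(A+i)^{-1}v$, with bounds that are uniform in $t$. By Lemma \ref{conj}(a),
the same holds for $v$ in $L^2$.

Let $\tilde g$ and $\tilde\psi$ be smooth extensions of $g$ and $\psi$. For
small real $\lambda$, the function
$u_\lambda=u(\cdot,t+\lambda)\circ\Phi_\lambda$ solves
\[
\nabla\cdot(\zeta B_\lambda\nabla u_\lambda)=0,\qquad
B_\lambda=\frac{q\circ\Phi_\lambda-\lambda-t}{\zeta}\,\sigma^\lambda .
\]
The fraction equals $1$ near $\{\tilde q=t_0\}$. Hence $B_\lambda$ is smooth
in $\lambda$ with values in $\cC$, uniformly in $t$, and $B_0=\sigma_t$. The
operator $T_{\zeta B_\lambda}=\cU_{-\lambda}^*(T-t-\lambda)\cU_{-\lambda}$
is invertible. Therefore $v_\lambda=u_\lambda-\tilde g\circ\Phi_\lambda$ is
the solution given by \eqref{neumann}, with $F=-F_\beta$ and
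$\beta=\zeta B_\lambda\nabla(\tilde g\circ\Phi_\lambda)$. Now
\[
\langle\cN(t+\lambda)g,\psi\rangle
=\int_\Omega\zeta B_\lambda\nabla(\tilde g\circ\Phi_\lambda+v_\lambda)
\cdot\nabla(\tilde\psi\circ\Phi_\lambda).
\]
The term containing $v_\lambda$ is
$((A+i)^{-1}v_\lambda,(A-i)F_{\beta'})$, where $\beta'\in\cC$ is smooth in
$\lambda$. Differentiation at $\lambda=0$ proves (a).

For (b), take $\tilde g$ analytic near $x_0$. Let $\chi$ be a cutoff with
small support, equal to $1$ near $x_0$. For small
$\mu=(\mu_1,\mu_2,\mu')\in\C^d$, put
\[
\Psi_\mu(q,\rho,y)=(q+\mu_1\chi\zeta,\ \rho+\mu_2\chi\rho,\ y+\chi\mu'),
\]
and extend $\Psi_\mu$ by the identity. Then
$\zeta\circ\Psi_\mu=(1+\mu_1\chi)\zeta$. Near the support of $\chi$, the
coefficient $B_\lambda$ is holomorphic in a fixed complex neighborhood. The
transport formula above, with $\Psi_\mu$ in place of $\Phi_\lambda$,
therefore sends $\zeta B_\lambda$ to $\zeta B_{\lambda,\mu}$, where
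$B_{\lambda,\mu}\in\cC$ is smooth in $\lambda$ and holomorphic in $\mu$,
uniformly in $t$. Solve the corresponding equation by \eqref{neumann}, with
boundary value $\tilde g\circ\Phi_\lambda\circ\Psi_\mu$. The solution
$u_{\lambda,\mu}$ is holomorphic in $\mu$ on a fixed polydisc, and each of
its $\lambda$-derivatives is uniformly bounded there in $L^2$.

For fixed $t$ and $\lambda$, the function $u_\lambda$ is analytic up to the
boundary near the support of $\chi$ \cite{MN}. If $\mu$ is small enough,
depending on $t$, then $u_\lambda\circ\Psi_\mu$ is defined and solves the
same problem by the chain rule, and $T_{\zeta B_{\lambda,\mu}}$ is
invertible. So $u_{\lambda,\mu}=u_\lambda\circ\Psi_\mu$ for these $\mu$.
Where $\chi=1$, the derivative $\p_\mu^\alpha\p_\lambda^lu_{\lambda,\mu}$ at
$(0,0)$ is thus the function in (b). Cauchy's inequalities complete the
proof.
\end{proof}

We can now let $t$ become real. The logarithm that appears is familiar from
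the hybrid resonance in plasmas \cite{DIW,KP}. We write
$\log(\zeta-i0)=\log|\zeta|-i\pi\mathbf 1_{\zeta<0}$.

\begin{corollary}\label{limit}
In the situation of Proposition \ref{reg}(b), and with a smaller $V$, the
function $u$ extends smoothly to
$\{x\in V,\ \Im t\ge0,\ q(x)\ne t\}$. On this set
$|\nabla u|\le C|\zeta|^{-M}$ for some integer $M$, and
\begin{equation}\label{pointwise}
\big|\zeta^{\alpha_1}\rho^{\alpha_2}\p^\alpha(\p_q+\p_t)^lu\big|
\le C_lC^{|\alpha|}\alpha!\,|\zeta\rho|^{-1/2}.
\end{equation}
For real $t$ there is a smooth function $p(\rho,y)$, $\rho>0$, such that
$\zeta\p_qu\to p$ as $\zeta\to0$, and $u-p\log(\zeta-i0)$ is continuous
across $\zeta=0$ together with its derivatives in $(\rho,y)$.
\end{corollary}

\begin{proof}
Sobolev's inequality on boxes with sides comparable to $|\zeta|$, $\rho$ and
$1$ gives \eqref{pointwise}. After division by $\sigma\zeta$, equation
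\eqref{eqt} is Laplace's equation with a drift of size $O(1/|\zeta|)$.
Elliptic estimates on balls of radius $c|\zeta|$, applied to $u$ and to its
$t$-derivatives, give the gradient bound and the smooth extension.

Let $\p'=(\p_\rho,\p_y)$. The equation expresses $\p_q(\zeta\p_qu)$ as a
combination of $\zeta\p_qu$, $\zeta\p_q\p'u$, $\p'u$ and $\p'^2u$ with
smooth coefficients. Locally in $\rho>0$, these terms and their
$\p'$-derivatives are $O(|\zeta|^{-1/2})$. So $\zeta\p_qu$ is bounded in
$C^{1/2}$, uniformly for $\Im t>0$. If $p$ is its value at $q=\Re t$, then
$\p_q(u-p\log\zeta)=O(|q-\Re t|^{-1/2})$, and likewise for the
$\p'$-derivatives. It remains to let $\Im t\to0$.
\end{proof}

\section{The boundary data at resonant frequencies}

Throughout this section, $t_0$ is a regular level for two media which
coincide near $x_0$. The point $x_0$ and the voltage $g$ are as in
Proposition \ref{reg}(b). We put
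\[
w=u_1-u_2,\qquad h(\cdot,t)=(\cN_1(t)-\cN_2(t))g .
\]
Near $x_0$, the function $w$ solves the equation in \eqref{eqt}, vanishes on
$\p\Omega$ and has the properties in Corollary \ref{limit}. There
$h=\sigma(q-t)\p_\nu w$.

\subsection{The equation near the edge}
For real $t$, the \emph{edge} is the set $\{q=t\}\cap\p\Omega$.

\begin{lemma}\label{coords}
Near $x_0$ there are analytic coordinates $(Z,z)\in\C\times\R^{d-2}$,
depending analytically on $t$, with the following properties.
\begin{itemize}
\item[(a)] $q-t$ is a positive multiple of $\Im Z$, and
$\Omega=\{\theta_-<\arg Z<\theta_+\}$. Here $\theta_-=\theta_+-\pi$,
$\theta_+=\theta_+(z,t)\in(0,\pi)$, and
$\cos\theta_+=\p_\nu q/|\nabla q|$ on the edge $Z=0$.
\item[(b)] The Gram matrix of $\nabla\Re Z,\nabla\Im Z$ is
$\varrho I+O(|Z|^2)$ with a scalar $\varrho=1+O(|Z|)$, and
$\nabla Z\cdot\nabla z=O(|Z|)$.
\end{itemize}
\end{lemma}

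\begin{proof}
Let $z$ be the $y$-coordinate of the nearest point of the edge. Apply the
Gram--Schmidt process to the gradients of $q-t$ and $\rho$ at that point.
This gives linear combinations $\Im Z$ and $\Re Z$ of $q-t$ and $\rho$, with
coefficients depending on $(z,t)$. All the assertions now hold, except that
the Gram matrix is only $I+O(|Z|)$.

Replace $Z$ by $Z+Q(Z)$, where $Q$ is a real-quadratic map, depending on
$(z,t)$, that sends each of the lines $\R$ and $e^{i\theta_+}\R$ into
itself. This preserves (a) and adds $DQ+DQ^{\mathsf T}+O(|Z|^2)$ to the Gram
matrix. Such maps $Q$ form a space of dimension four, and so do the linear
functions of $Z$ with values in the trace-free symmetric matrices. If
$DQ+DQ^{\mathsf T}$ is scalar, then $Q=cZ^2$. Both $c$ and $ce^{i\theta_+}$
must then be real, so $c=0$. Hence a unique $Q$ removes the trace-free
linear part of the Gram matrix.
\end{proof}

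Write $Z=re^{i\theta}$ and $s=\log r$. Let $\vt\in[-1,1]$ be the image of
$\theta$ under the M\"obius map that sends $(\theta_-,0,\theta_+)$ to
$(-1,0,1)$. Let $U$ denote $w$ as a function of $(s,\vt,z,t)$, with $t$
real. The derivatives $D=(\p_s,\p_z)$ and $\p_t$ are taken at fixed $\vt$.
For functions of the angle we set
\[
|U|_0=\sup|\vt|^{1/4}|U|,\qquad|U|_1=\sup|\vt|^{5/4}|\p_\vt U|,\qquad
|F|_*=\sup|\vt|^{5/4}|F| .
\]
We also set
\[
\cB=\p_\theta^2+\cot\theta\,\p_\theta,\qquad L_0=\p_s^2+\p_s+\cB .
\]
A function $\Theta\in C^2([\theta_-,\theta_+]\setminus\{0\})$ is
\emph{admissible} if $|\Theta|_0+|\Theta|_1+|\cB\Theta|_*<\infty$, if
$\Theta(\theta_\pm)=0$, and if for some number $p$
\begin{equation}\label{trans}
\lim_{\theta\to0}\theta\,\Theta'(\theta)=p,\qquad
\Theta-p\log(\theta-i0)\ \text{ is continuous at }0 .
\end{equation}
The norm just written controls the one-sided limits in \eqref{trans}, so the
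admissible functions form a Banach space.

\begin{lemma}\label{edge}
There are $s_0$ and $\delta>0$ such that each $\p_t^lU$ is holomorphic in
$(s,z)$ for $\Re s<s_0$, $|\Im s|<\delta$, $|z|<2\delta$, and satisfies there
\begin{equation}\label{apriori}
|\p_t^lU|_0+|\p_t^lU|_1\le C_le^{-\Re s}.
\end{equation}
For real $(s,z)$ the function $U$ is admissible, and
\begin{equation}\label{edgeeq}
L_0U=r\,\cL(\p_\vt U,DU)+r^2\cL(\vt^{-1}DU,\p_\vt DU,D^2U).
\end{equation}
Here $\cL$ denotes a linear combination whose coefficients are analytic in
$(r,\vt,z,t)$ up to $r=0$ and $\vt=\pm1$.
\end{lemma}

\begin{proof}
We have $\zeta=r\vt e_1$ and $\rho=r(1-\vt^2)e_2$, where $e_1,e_2$ are
positive and analytic in $(r,\vt,z,t)$. The equation for $w$ is
\[
\Delta w+\vt^{-1}\nabla\vt\cdot\nabla w
+\nabla\log(\sigma re_1)\cdot\nabla w=0 .
\]
In it, $\p_\vt^2$ and $\vt^{-1}\p_\vt$ occur only in the combination
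$|\nabla\vt|^2(\p_\vt^2+\vt^{-1}\p_\vt)$. Divide by
$(\p_\vt\theta)^2|\nabla\vt|^2$, so that these terms agree with those of
$\cB$. By Lemma \ref{coords}(b), both $r^2(\p_\vt\theta)^2|\nabla\vt|^2$ and
$r^2|\nabla s|^2$ equal $\varrho+O(r^2)$. All other scalar products of
$r\nabla s$, $r\nabla\vt$, $r\nabla z$ are $O(r^2)$. At $r=0$ the operator
is $r^2(\Delta_Z+(\Im Z)^{-1}\p_{\Im Z})=L_0$. This proves \eqref{edgeeq}.

By \eqref{pointwise}, $(\p_q+\p_t)^lw$ extends holomorphically to
$|\arg(\pm\zeta)|<c$, $|\arg\rho|<c$, $|\Im y|<c$, where it is
$O(|\zeta\rho|^{-1/2})$. The fields $\vt(1-\vt^2)\p_\vt$ and $\p_t$ of the
new coordinates are analytic combinations of the fields $\zeta\p_q$,
$\rho\p_\rho$, $\p_y$ and $\p_q+\p_t$ of the old ones. Hence $U$ extends as
stated, and
\[
rU=O\big(|\vt|^{-1/2}(1-\vt^2)^{-1/2}\big),\qquad
r\vt\p_\vt U=O\big(|\vt|^{-1/2}(1-\vt^2)^{-3/2}\big).
\]
On a slightly smaller domain the same bounds hold for all derivatives in
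$(s,z,t)$. By \eqref{edgeeq},
\[
\p_\vt(\vt\p_\vt U)=\cL(DU,D^2U,\vt\p_\vt U,\vt\p_\vt DU).
\]
Integrate this identity and its derivatives from $\vt=\pm1/2$. We get
$r\vt\p_\vt U=O((1-\vt^2)^{-1/2})$, and on repeating the argument
$r\vt\p_\vt U=O(1)$. Thus $rU=O(1+|\log|\vt||)$, and the same holds for the
derivatives. This proves \eqref{apriori}. Condition \eqref{trans} follows
from Corollary \ref{limit}.
\end{proof}

At a boundary point with $\pm(q-t)>0$ we have $\theta=\theta_\pm$, and $r$
is comparable to $|q-t|$. Both $q-t$ and the angular component of $\nu$ have
the sign $\pm$. Since $w$ vanishes on the boundary,
\begin{equation}\label{flux}
h=\kappa_\pm(r,z,t)\,\p_\theta U|_{\theta=\theta_\pm},
\end{equation}
where $\kappa_\pm$ are analytic and have a common value $\kappa>0$ at $r=0$.

\subsection{The angular problem}
The Mellin transform $\widehat V(\lambda)=\int e^{-\lambda s}V\,ds$ turns
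$L_0$ into Legendre's operator $\cB+\lambda(\lambda+1)$. In the next lemma,
the constants are uniform for $\theta_+$ in a compact subset of $(0,\pi)$.

\begin{lemma}\label{green}
There are an entire function $W(\lambda)$ and a kernel
$G_\lambda(\theta,\theta')$, with $WG_\lambda$ entire in $\lambda$, both
depending continuously on $\theta_+$, such that the following holds. If
$W(\lambda)\ne0$, $F$ is continuous off $0$ and $|F|_*<\infty$, then
$\int G_\lambda(\cdot,\theta')F(\theta')\,d\theta'$ is the only admissible
solution of $(\cB+\lambda(\lambda+1))\Theta=F$. The estimate
\begin{equation}\label{kernel}
\langle\lambda\rangle^{3/4}|G_\lambda(\cdot,\theta')|_0
+|G_\lambda(\cdot,\theta')|_1\le C|\theta'|^{1/2}
\end{equation}
holds on every compact set on which $W\ne0$. Moreover, $W\ne0$ and
\eqref{kernel} holds with a fixed constant
\begin{itemize}
\item[(a)] in a region $|\Im\lambda|\ge C_0$;
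\item[(b)] on a line $\Re\lambda=\tau'$, for some $\tau'$ in each interval of
length $1/2$ that lies far enough to the right.
\end{itemize}
\end{lemma}

\begin{proof}
The homogeneous equation has a regular singular point at $0$, with double
exponent $0$. For its solutions, \eqref{trans} means analytic continuation
through $\Im\theta<0$. Let $\Theta_\pm$ be the solutions, so continued, with
$\Theta_\pm(\theta_\pm)=0$ and $\Theta_\pm'(\theta_\pm)=1$. Variation of
constants gives the first assertion, with
\[
W=\sin\theta\,(\Theta_-\Theta_+'-\Theta_-'\Theta_+),\quad
G_\lambda=\frac{\sin\theta'}W\,\Theta_-(\min(\theta,\theta'))\,
\Theta_+(\max(\theta,\theta')).
\]
Since $\Theta_\pm$ have only logarithmic singularities, \eqref{kernel} holds
on compact sets free of zeros.

Let $\mu=\lambda+1/2$ be large in modulus. The equation is even in $\mu$, so
we assume $\Re\mu\ge0$. The function $v=(\sin\theta)^{1/2}\Theta$ solves
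$v''+(\mu^2+(2\sin\theta)^{-2})v=0$. In $\Im\theta\le0$, one solution is
$E=e^{-i\mu\theta}n(\theta)$, where
\[
n(\theta)=1+\int_0^\infty\frac{1-e^{-2\mu y}}{2\mu}\,
\frac{n(\theta-iy)}{4\sin^2(\theta-iy)}\,dy .
\]
We have $\int_0^\infty|\sin(\theta-iy)|^{-2}dy\le C/|\theta|$. Iteration
therefore gives $n=1+O(|\mu\theta|^{-1})$ and $n'=O(|\theta|^{-1})$ for
$|\mu\theta|\ge1$.

On each side of $0$ on the real axis, $E(-\theta)$ is a second solution. Its
Wronskian with $E(\theta)$ is even in $\theta$ and equals
$-2i\mu(1+O(1/|\mu|))$. Since continuation preserves Wronskians, the
solution $\tilde E$ that equals $E(-\theta)$ for $\theta<0$ continues to
$E(-\theta)+\beta E(\theta)$ for $\theta>0$. Gronwall's inequality on the
semicircle $|\mu\theta|=1$ shows that $\beta=O(1)$. Now
\[
(\sin\theta)^{1/2}\Theta_\pm=\frac{c_\pm}\mu
\big(E(\theta_\pm)\tilde E(\theta)-\tilde E(\theta_\pm)E(\theta)\big),
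\]
where $|c_\pm|$ is comparable to $1$. The terms with $\beta$ cancel or are
absent when $\theta$ and $\theta_\pm$ have the same sign. Otherwise
$|\theta+\theta_\pm|\le|\theta-\theta_\pm|$. It follows that
\begin{align*}
|\Theta_\pm|&\le C|\mu|^{-1}e^{|\Im\mu||\theta-\theta_\pm|}
\min\big(|\theta|^{-1/2},|\mu|^{1/4}|\theta|^{-1/4}\big),\\
|\Theta_\pm'|&\le Ce^{|\Im\mu||\theta-\theta_\pm|}|\theta|^{-1}
\end{align*}
for $|\mu\theta|\ge1$. These bounds extend to $|\mu\theta|\le1$, because
there the Frobenius solutions in the variable $\mu\theta$ are uniformly
$O(1+|\log|\mu\theta||)$, with $\theta\Theta'=O(1)$. So \eqref{kernel} holds
whenever $|\mu W|\ge ce^{\pi|\Im\mu|}$.

We have $W=\sin\theta_+\,\Theta_-(\theta_+)$. Up to a factor of modulus
comparable to $1$, the function $\mu W$ therefore equals
\[
e^{i\pi\mu}\big(1+O(1/|\mu|)\big)-e^{-i\pi\mu}\big(1+O(1/|\mu|)\big)
+O\big(e^{|\theta_++\theta_-||\Im\mu|}\big).
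\]
Since $|\theta_++\theta_-|<\pi$, this proves (a). It also shows that the
translates of $\mu W$ by large positive numbers form a normal family on
rectangles, and that no limit vanishes identically. Each limit has finitely
many zeros in a compact rectangle, so (b) follows by compactness.
\end{proof}

\subsection{Unique continuation from the edge}
Let $\cP$ be a small open neighborhood of $(z,t)=(0,t_0)$. We say that $U$
has \emph{order} $\tau$ if
$|\p^\alpha U|_0+|\p^\alpha U|_1=O(r^\tau)$ as $r\to0$, locally uniformly in
$\cP$, for every derivative $\p^\alpha$ in $(s,z,t)$. By Lemma \ref{edge},
$U$ has order $-1$.

\begin{proposition}\label{ucp}
If $U$ has every order, then $h(x,t)=0$ for all $x\in\p\Omega$ near $x_0$
and all $t\in\C\setminus[0,1]$.
\end{proposition}

\begin{proof}
We first show that $U$ decays like $e^{-c/r}$. We need the following
Bernstein inequality. If $L\ge1$ and a holomorphic function on the unit disc
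is bounded by $Qe^{CL}$, and by $Q$ on $(-1,1)$, then its $j$-th derivative
at $0$ is $O(L^jQ)$. Indeed, by the two-constants theorem the function is
$O(Q)$ on the disc of radius $1/(2L)$, and Cauchy's inequality applies.

Decrease $\delta<1$ so that $\{|z|\le\delta,\ |t-t_0|\le\delta\}\subset\cP$,
and fix such a $t$. For a large integer $\tau$, put
\[
\ell=\delta^2-z\cdot z,\qquad\xi=\tau r/\ell,\qquad
\mathsf w=r\xi^{-\tau},\qquad L=\tau(1+|\log\xi|),
\]
\[
Q=1+\sup\mathsf w|U|_0,\qquad Q_1=1+\sup\mathsf w\frac\ell L|U|_1 .
\]
The suprema are taken over real $s<s_0$ and $|z|<\delta$, and are finite by
hypothesis. By \eqref{apriori}, the region $\xi\ge1$ contributes at most a
constant to each. All constants below are independent of $\tau$ and $t$.

Consider a real point $(s,z)$ with $\xi\le2$, and the complex ball of radius
$c\ell$ around it. On this ball, \eqref{apriori} gives
$|\mathsf wU|_0+|\mathsf wU|_1\le e^{CL}$. On its real part, $\ell$ and $L$
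vary by bounded factors. Apply the Bernstein inequality along real lines
through the center, for each $\vt$. Since
$|D^j\mathsf w|\le C(\tau/\ell)^j\mathsf w$, we obtain
\begin{equation}\label{bern}
\mathsf w|D^jU|_0\le C(L/\ell)^jQ\quad(j=1,2),\qquad
\mathsf w|DU|_1\le C(L/\ell)^2Q_1 .
\end{equation}

On an interval of length $\epsilon|\theta|/2$ ending at $\theta$, compare
$\sin\theta\,\p_\theta U$ with its mean value. Its derivative is
$\sin\theta\,\cB U$, and so
\[
|U|_1\le C\epsilon^{-1}|U|_0+C\epsilon|\cB U|_*,\qquad0<\epsilon\le1 .
\]
By \eqref{edgeeq},
$|\cB U|_*\le C(|DU|_0+|D^2U|_0+r|U|_1+r^2|DU|_1)$. Take $\epsilon=\ell/L$,
use \eqref{bern}, and note that $r\le1/\tau$ when $\xi\le1$. This gives
$Q_1\le CQ+C\tau^{-1}Q_1$, and hence $Q_1\le CQ$. Since
$rL/\ell=\xi(1+|\log\xi|)$, equation \eqref{edgeeq} now yields
\[
\mathsf w|L_0U|_*\le C\big(rL/\ell+(rL/\ell)^2\big)Q\le C\xi^{3/4}Q,
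\qquad\xi\le2 .
\]

Fix $z$ and let $V=\chi(\xi)U$, where $\chi$ is smooth, equals $1$ for
$\xi\le1$ and vanishes for $\xi\ge2$. The terms in which $\chi$ is
differentiated are controlled by \eqref{apriori}, so $L_0V$ obeys the same
bound. Choose $\tau'=\tau-1+\beta$, $0\le\beta\le1/2$, as in
Lemma \ref{green}(b). Then
\[
V(s,\theta)=\frac1{2\pi i}\int_{\Re\lambda=\tau'}e^{\lambda s}
\int G_\lambda(\theta,\theta')\,\widehat{L_0V}(\lambda,\theta')\,
d\theta'\,d\lambda .
\]
For each $\theta'$, apply \eqref{kernel}, the Cauchy--Schwarz inequality and
Plancherel's theorem. The integral of $\langle\lambda\rangle^{-3/2}$ along
the line is $O(\tau^{-1/2})$, and $|\theta'|^{1/2-5/4}$ is integrable. Hence
\[
\sup_se^{-\tau's}|V|_0\le C\tau^{-1/4}
\big\|e^{-\tau's}|L_0V|_*\big\|_{L^2(ds)} .
\]
For fixed $z$, the weight $e^{-\tau's}$ is a constant multiple of
$\mathsf w\xi^{-\beta}$. Therefore
\[
\sup_{\xi\le1}\mathsf w|U|_0\le C\tau^{-1/4}Q
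\Big(\int_0^2\xi^{3/2-2\beta}\frac{d\xi}\xi\Big)^{1/2}\le C\tau^{-1/4}Q .
\]
Thus $Q\le C+C\tau^{-1/4}Q$, and $Q+Q_1\le C$ for all large $\tau$. For
$|z|\le\delta/2$ and small $r$, choose $\tau=\lfloor\ell/(3r)\rfloor$. We
obtain $|U|_1\le Ce^{-c/r}$.

Now fix $x\in\p\Omega$ near $x_0$. By \eqref{flux},
$|h(x,t)|\le Ce^{-c/|t-q(x)|}$ for real $t$ near $q(x)$. By
Corollary \ref{limit}, the function $(t-q(x))^Mh(x,t)$ is bounded and
holomorphic in an upper half-disc centered at $q(x)$. The logarithm of its
modulus is not integrable on the diameter, so it vanishes identically. Since
$h(x,\cdot)$ is holomorphic on $\C\setminus[0,1]$, the proof is complete.
\end{proof}

\section{Recovery of the admittivity from the response to one voltage}

The input \eqref{input} is used twice: at a fixed frequency to identify the
medium near $x_0$, and then across frequencies to verify the hypothesis of
Proposition \ref{ucp}. Nonsmooth inputs were used for a single measurement
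in \cite{BFS}, and inputs with a dense set of singularities were used for
the wave equation in \cite{HLO}.

\begin{lemma}\label{jets}
Suppose that two media are smooth near $\p\Omega$ and that
$\cN_1(t)f=\cN_2(t)f$ on $\Sigma$ for all $t<0$. Then $\sigma_1-\sigma_2$
and $q_1-q_2$ vanish to infinite order on $\Sigma$.
\end{lemma}

\begin{proof}
The function $f$ is not smooth on any open subset of $\Sigma$. To see this,
let $x_*\in\mathcal D$ and $x_n=x_*$. Take the forward difference of order
$m+2$ and step $2\eps_n$ along a unit-speed curve in $\p\Omega$ starting at
$x_*$. For large $n$, the term $f_n$ contributes $\pm\eps_n^{m+1}$. The
earlier terms contribute $O(\eps_n^{m+2}/\eps_{n-1})$ and the later ones
$O(\eps_{n+1}^{m+1})$. The total is not $O(\eps_n^{m+2})$.

Fix $t<0$ and put $\gamma_j=\sigma_j(q_j-t)>0$. Suppose that $l\ge0$ is the
least integer such that $\p_\nu^l(\gamma_1-\gamma_2)\not\equiv0$ on
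$\Sigma$. By the symbol calculation of \cite{SU2}, $\cN_1(t)-\cN_2(t)$ is a
classical pseudodifferential operator whose principal symbol over $\Sigma$
is a nonzero constant times $\p_\nu^l(\gamma_1-\gamma_2)|\xi|^{1-l}$. It is
elliptic on some open subset of $\Sigma$, and there $f$ would be smooth. So
no such $l$ exists. Two values of $t$ give the conclusion.
\end{proof}

\begin{proposition}\label{flat}
In the setting of Section 3, let $x_0\in\Sigma$. Suppose that for every $l$
the function $P_l(\p_\nu q/|\nabla q|)$ is nonzero on a dense subset of a
fixed boundary neighborhood of $x_0$. If $\langle h(\cdot,t),f\rangle=0$ for
$\Im t>0$, then $U$ has every order.
\end{proposition}

\begin{proof}
We identify $(z,t)\in\cP$ with the boundary point $x$ at which $Z=0$, so
that $t=q(x)$. We take $\cP$ small, and in particular contained in $\Sigma$.
Assume that $U$ has order $\tau$. We shall prove that
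$|U|_0+|U|_1=O(r^{\tau+1/4})$ locally uniformly in $\cP$. Interpolation with
the bounds of order $-1$ for high derivatives then shows that $U$ has order
$\tau+1/8$, and the proposition follows by induction.

\emph{Step 1: the singular terms.}
We use Kondrat'ev's method \cite{Ko}. By Lemma \ref{green}(a), every point
of $\cP$ has a neighborhood $\cP'$ on which $W$ has no zeros on two fixed
lines $\Re\lambda=\tau_1$ and $\Re\lambda=\tau_2$, where
\[
\tau-\tfrac14<\tau_1<\tau,\qquad\tau+\tfrac14<\tau_2<\tau+\tfrac12 .
\]
Let $\chi(r)$ be a cutoff equal to $1$ near $0$. By \eqref{edgeeq}, the
function $L_0(\chi U)$ and its $s$-derivatives are $O(r^{\tau+1})$ in the
norm $|\cdot|_*$. Its Mellin transform is thus holomorphic for
$\Re\lambda<\tau+1$ and decays rapidly on vertical lines. Invert the
transform on the first line and move the contour to the second. This gives
\begin{equation}\label{expansion}
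|U-S|_0+|U-S|_1=O(r^{\tau_2}),\qquad
S=\sum_{\lambda,j}e^{\lambda s}s^j\Theta_{\lambda,j}(\theta).
\end{equation}
The sum is finite, $\tau_1<\Re\lambda<\tau_2$, the $\Theta_{\lambda,j}$ are
admissible, and $L_0S=0$. Being a contour integral, $S$ depends continuously
on $x\in\cP'$.

It therefore suffices to prove that $S=0$ on a dense subset of $\cP'$. We
use the points $x_*\in\mathcal D\cap\cP'$ at which $P_l(\cos\theta_+)\ne0$
for the integer $l\ge0$ in $(\tau_1,\tau_2)$, if there is one. Suppose that
$S\ne0$ at such a point. Let $\alpha$ be the least real part of an exponent
occurring in $S$, and let $j$ be the highest power of $s$ among the terms
with $\Re\lambda=\alpha$. For $\Re\lambda=\alpha$, the functions
$\Theta_\lambda=\Theta_{\lambda,j}$ solve
$(\cB+\lambda(\lambda+1))\Theta_\lambda=0$, and they are not all zero. Each
nonzero one has $\Theta_\lambda'(\theta_+)\ne0$, because it vanishes at
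$\theta_+$ and satisfies \eqref{trans}.

\emph{Step 2: rescaling the current.}
Put $H(\zeta,x)=h(x,q(x)-\zeta)$ for small $\zeta\ne0$ with $\Im\zeta\le0$.
For real $\zeta$, the pair $(x,q(x)-\zeta)$ has
$r=|\zeta|\,c(x,\zeta)$, with $c$ smooth and positive. Its coordinates
$(z,t)$ are smooth in $(x,\zeta)$ and reduce to $x$ at $\zeta=0$. Use
\eqref{flux}, \eqref{expansion} and the bounds of order $\tau$ for the first
derivatives of $U$. With $c_0=c(x_*,0)$, we get
\begin{gather}
H(\zeta,x_*)=\kappa\,\p_\theta S\big(\log(c_0|\zeta|),\theta_\pm\big)
+O(|\zeta|^{\tau_2}),\qquad\pm\zeta>0,\label{Hexp}\\
|H(\zeta,x_*)|\le C|\zeta|^\alpha|\log\zeta|^j,\qquad
|H(\zeta,x)-H(\zeta,x_*)|\le C|x-x_*||\zeta|^\tau .\label{Hbound}
\end{gather}
By Corollary \ref{limit}, $H$ is holomorphic in a lower half-disc, smooth up
to its boundary away from $0$, and $O(|\zeta|^{-M})$. The
Phragm\'en--Lindel\"of principle extends \eqref{Hbound} to this half-disc.

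Let $n\to\infty$ through indices with $x_n=x_*$, and write $\eps=\eps_n$ and
$M_\eps=\eps^\alpha(\log\eps)^j$. Pass to a subsequence along which each
$\eps^{i\Im\lambda}$ has a limit $e_\lambda$. The functions
$H(\eps\zeta,x_*)/M_\eps$ are locally bounded on
$\{\Im\zeta\le0\}\setminus\{0\}$, and by \eqref{Hexp} they converge on both
real half-axes. By the two-constants theorem, they converge locally
uniformly in $\Im\zeta<0$ to
\begin{equation}\label{Hinf}
H_\infty(\zeta)
=\kappa\sum_{\Re\lambda=\alpha}e_\lambda c_0^\lambda
\Theta_\lambda'(\theta_+)\zeta^\lambda
=\kappa\sum_{\Re\lambda=\alpha}e_\lambda c_0^\lambda
\Theta_\lambda'(\theta_-)(-\zeta)^\lambda .
\end{equation}
This function is not identically zero.

\emph{Step 3: the limit is a polynomial.}
Let $t=q(x_*)+\eps t'$, with $t'$ in a compact subset of the upper
half-plane. Since $\tau+1>\alpha$, the second estimate in \eqref{Hbound}
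gives
\begin{equation}\label{blowup}
\frac{\langle h(\cdot,t),f_n\rangle}{\eps^{m+d}M_\eps}\longrightarrow
\int_{T_{x_*}\p\Omega}\varphi(y)\,
H_\infty\big(\nabla q(x_*)\cdot y-t'\big)\,dy,
\end{equation}
locally uniformly in $t'$, and hence with all derivatives in $t'$.

Fix an integer $N\ge0$ with $N>\alpha+m+d$. By Proposition \ref{reg}(a),
\[
\Big|\p_t^N\Big\langle h,\sum_{n'<n}f_{n'}\Big\rangle\Big|
\le C\eps_{n-1}^{-N'}\le C\eps^{-N'/n}.
\]
The bound $\|(T-t)^{-1}\|\le1/\Im t$ gives
$|\langle h,\psi\rangle|\le C\|\psi\|_{C^1}/\Im t$. By Cauchy's inequality,
\[
\Big|\p_t^N\Big\langle h,\sum_{n'>n}f_{n'}\Big\rangle\Big|
\le C\eps^{-N-1}\eps_{n+1}\le C\eps^{n-N}.
\]
Since $\langle h,f\rangle=0$, it follows that
$\p_t^N\langle h,f_n\rangle=O(\eps^{-N'/n})$. Now $\p_{t'}=\eps\p_t$, so the
$N$-th derivative in $t'$ of the left side of \eqref{blowup} tends to zero.

Thus the convolution of $H_\infty^{(N)}(\cdot-i)\in L^1(\R)$ with a nonzero
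compactly supported measure vanishes. The Fourier transform of such a measure
has isolated zeros. Hence $H_\infty^{(N)}=0$.

\emph{Step 4: polynomials are excluded.}
By Step 3 and \eqref{Hinf}, $\alpha=l$ is a nonnegative integer, and
$\Theta=\Theta_l\ne0$ satisfies
$\Theta'(\theta_-)=(-1)^l\Theta'(\theta_+)$. On $(0,\theta_+]$ write
\[
\Theta=c_1P_l(\cos\theta)+c_2Q_l(\cos\theta),
\]
where $Q_l$ is the Legendre function of the second kind on $(-1,1)$. The
equation has period $\pi$, and $\theta_-=\theta_+-\pi$. Also
$P_l(-y)=(-1)^lP_l(y)$ and $Q_l(-y)=(-1)^{l+1}Q_l(y)$. Uniqueness for the
Cauchy problem at $\theta_-$ therefore gives
\[
\Theta=c_1P_l(\cos\theta)-c_2Q_l(\cos\theta)\quad\text{on }[\theta_-,0).
\]
By \eqref{trans}, the coefficients of $\log|\theta|$ on the two sides agree,
so $c_2=0$. Then $\Theta(\theta_+)=0$ gives $P_l(\cos\theta_+)=0$. This
contradicts the choice of $x_*$.
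\end{proof}

We can now prove the two theorems of Section 1.

\begin{proof}[Proof of Theorem \ref{main1}]
Both sides of \eqref{data} are holomorphic in $k$. Hence
$\cN_1(t)f=\cN_2(t)f$ on $\Sigma$ for all $t\in\C\setminus[0,1]$. By
Lemma \ref{jets} and (H1), the two media coincide near $x_0$, and there we
write $q$ for $q_1=q_2$. Choose a connected neighborhood
$\Sigma_0\subset\Sigma$ of $x_0$, near which the media coincide and
everything is analytic, and on which the tangential gradient of $q$ does not
vanish. By (H2) and analyticity, each $P_l(\p_\nu q/|\nabla q|)$ is nonzero
on a dense subset of $\Sigma_0$.

If $K$ is empty, put $\tilde q_j=q_j$. Otherwise put
$\tilde q_j=(1-\chi)q_j+\chi\,(q(x_0)\pm\delta_0)$, with the sign as in
(H3). Here $0\le\chi\le1$ is smooth, equals $1$ near $K$, and is supported
in the neighborhood in (H3). Then (R2) holds for both media when
$|t_0-q(x_0)|<\delta_0/2$. By Sard's theorem, (R1) holds for almost every
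$t_0$, and (R3) fails for at most countably many. Since $q(\Sigma_0)$
contains an interval around $q(x_0)$, there is a point $x_0'\in\Sigma_0$
such that $t_0=q(x_0')$ is a regular level for both media.

Let $g\in C_c^\infty(\Sigma)$ be analytic near $x_0'$. By symmetry,
\[
\langle h(\cdot,t),f\rangle=\langle(\cN_1(t)-\cN_2(t))f,g\rangle=0 .
\]
Propositions \ref{flat} and \ref{ucp}, applied at $x_0'$, show that
$h(\cdot,t)=0$ near $x_0'$ for all $t\notin[0,1]$. Near $\Sigma_0$, the
function $w(\cdot,t)$ solves an analytic elliptic equation with zero
boundary values. So $h(\cdot,t)$ is analytic on $\Sigma_0$ \cite{MN}, and it
vanishes on all of $\Sigma_0$.

Every $g\in C_c^\infty(\Sigma)$ is a $C^1$ limit of functions of the kind
just used, namely polynomials multiplied by a fixed cutoff. The conclusion
follows for all $g$ and all $k\ne1$, and for $k=1$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
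It is enough to show that the positive conductivities $\gamma_j=a_j+kb_j$
coincide for $k=1$ and for $k=2$.

In case (i), their Dirichlet-to-Neumann maps agree for inputs and
observations on $\Sigma_0$. In a smooth planar domain, these data determine
a smooth positive conductivity \cite{IUY}.

In case (ii), we use the following result of \cite{KSU}. Two smooth positive
conductivities that agree to first order on $\p\Omega$ are equal if their
Dirichlet-to-Neumann maps agree, for all inputs, on a neighborhood of
$\{x\in\p\Omega:(x-x^*)\cdot\nu(x)\le0\}$ for some $x^*$ outside the closed
convex hull of $\Omega$. The first condition holds by Lemma \ref{jets}. By
strict convexity, the set in question lies in $\Sigma_0$ when $x^*$ is close
to $x_0$.

In case (iii), Lemma \ref{jets} shows that the media coincide near all of
$\p\Omega$. Then $(\Lambda_1(k)-\Lambda_2(k))g$ is analytic on the connected
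set $\p\Omega$ and vanishes on $\Sigma_0$. So the full Dirichlet-to-Neumann
maps agree. They determine a smooth positive conductivity when $d\ge3$
\cite{SU1}, and a bounded, uniformly positive measurable one in a simply
connected planar domain \cite{AP}.
\end{proof}

\begin{remark}\label{preprints}
The preprint \cite{OA} states that for $d\ge3$ a smooth Riemannian metric is
determined by its Dirichlet-to-Neumann map on any boundary patch, up to a
diffeomorphism fixing the patch. For the metrics
$\gamma_j^{2/(d-2)}|dx|^2$, such a diffeomorphism is conformal, and hence is
the identity by Liouville's theorem. With that result, Theorem \ref{main1}
gives $a_1=a_2$ and $b_1=b_2$ for smooth media in every dimension, for every
$\Omega$ and every $\Sigma$. Likewise, the local form of the theorem of
\cite{AP} in the preprint \cite{Ha2} gives uniqueness for $d=2$ under
(H1)--(H3) alone. Theorems \ref{main1} and \ref{main2} do not depend on
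either preprint.
\end{remark}

\end{document}
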